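\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Pac}{\mathcal{P}^{ac}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{Nonlinear diffusions with rough nonlocal drifts:\\ a splitting scheme and a sharp existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

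\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_t\rho=\Delta P(\rho)+\dive(\rho U[\rho])$ in dimension $n$, with no-flux boundary conditions and with no spatial regularity of the density-dependent drift $U[\rho]$. A transport--JKO splitting gives weak solutions in any open set for measurable drifts of linear growth. This contains the existence theorem of Carlier and Laborde. We then assume only that the flux $\rho\mapsto\rho U[\rho]$ is bounded and continuous in $L^1$. In smooth bounded domains, very weak solutions exist for all such drifts and all initial probability measures if and only if $P(s)/s^{1-1/n}\to\infty$ as $s\to\infty$. The existence part also holds in the whole space, in exterior domains, and for singular interaction kernels.
\end{abstract}

\medskip
\textbf{MS Classification:} 35K55, 35K65, 35Q84, 49Q22.

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, optimal transport has been a standard tool for constructing solutions of
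\begin{equation}\label{pde}
\partial_t\rho-\Delta P(\rho)-\dive(\rho U[\rho])=0\ \text{ in }\Omega\subset\R^n,\qquad
(\nabla P(\rho)+\rho U[\rho])\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \rho_{|t=0}=\rho_0 .
\end{equation}
When $U[\rho]$ is the gradient of the first variation of an energy, \eqref{pde} is a Wasserstein gradient flow \cite{AGS}. Carlier and Laborde treated nonpotential drifts, on the torus by parabolic regularization \cite{CL2} and in smooth domains by splitting \cite{CL}. Theorem 3.1 of \cite{CL} gives a weak solution for data of finite energy. It assumes a Helmholtz decomposition $U=\nabla V-W$ in which $V[\rho]$ is semiconvex, $W[\rho]$ is a Sobolev field tangent to the boundary, and both parts are Lipschitz in $\rho$ for the distance $W_2$.

Later results relax these conditions for drifts of particular forms. Hwang, Kang and Kim \cite{HKK1,HKK2} consider prescribed drifts in mixed Lebesgue spaces, for $P(s)=s^m$ and data of finite entropy or in $L^q$. Unless the drift is divergence free, they need $m>1-1/n$. Barbu and R\"ockner \cite{BR} allow measure data for local drifts with a sign condition on the divergence. Barbu \cite{Ba} treats singular kernels with divergence bounded below, for nondegenerate diffusions and bounded data. For gradient kernels see \cite{BRB,Z} and the recent paper of Chlebicka, G\'omez-Castro and Wichrowski \cite{CGW}, which covers locally Lipschitz potentials, doubling superlinear energies and data of finite energy.

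\medskip

We ask here for which diffusions \eqref{pde} has a Peano theorem, that is, when boundedness and continuity of the flux $\rho\mapsto\rho U[\rho]$ in $L^1$ are enough for existence. The answer is the condition
\begin{equation}\label{G}
\lim_{s\to\infty}\frac{P(s)}{s^{1-1/n}}=\infty .
\end{equation}
We reach it in three steps. Theorem \ref{thmA} gives the conclusion of \cite{CL} with no Helmholtz decomposition, no regularity of the drift or of the domain, no Lipschitz dependence on $\rho$ and no upper bound on the growth of $P$. Theorem \ref{thmB} gives existence under \eqref{G} for measure data and fluxes that are merely integrable. Theorem \ref{thmC} shows that this fails for every $P$ that violates \eqref{G}. These theorems concern autonomous drifts and existence only, so they do not subsume everything in the later papers quoted above.

An integrable flux gives no energy estimate and no bound on $\nabla P(\rho)$. We replace the first by a bound on $\iint\rho^{1/n}P(\rho)$. This is a variant, in dual form, of Krylov's estimate \cite{K}. Our proof, with weights and up to the boundary, follows the transport proof of the isoperimetric inequality (see \cite{V}) and Serre's compensated integrability \cite{Se}. We replace the second by a Minty--Tartar monotonicity argument in which $W_2$ takes the place of the $H^{-1}$ norm. The advantage is that Kantorovich potentials are Lipschitz, so they can be tested against an $L^1$ flux.

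\medskip

Section \ref{s2} collects tools from optimal transport. Section \ref{s3} states the results and describes the scheme. Estimates are derived in Section \ref{s4}, and the two existence theorems are proved in Section \ref{s5}. Section \ref{s6} proves that \eqref{G} is necessary. Section \ref{s7} discusses singular kernels, systems and uniqueness.

\section{Preliminaries}\label{s2}

Throughout, $n\ge1$ and $P:[0,\infty)\to[0,\infty)$ is \emph{continuous and strictly increasing, with $P(0)=0$}. We write $\Omega_R=\Omega\cap B_R$ and $M_p(\rho)=\int(1+|x|^p)\,d\rho$. The set of probability measures on $\overline\Omega$ with $M_p<\infty$ is $\Pa_p(\overline\Omega)$, and $\Pac_p(\Omega)$ is the set of probability densities on $\Omega$ with $M_p<\infty$.

\subsection{Optimal maps}

Let $\sigma$ be the uniform probability density on $B_1$ and $\mu$ a probability density on $\R^n$. By the Brenier--McCann theorem there is a convex $1$-Lipschitz function $\Phi$ on $\R^n$ with $\nabla\Phi_\#\mu=\sigma$. Its Alexandrov Hessian satisfies $\det D^2\Phi=|B_1|\mu$ at $\mu$-almost every point (see \cite{MC} and \cite[Chapters 2 and 4]{V}). Let $\Delta_a$ denote the absolutely continuous part of the Laplacian. The arithmetic--geometric mean inequality gives
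\begin{equation}\label{amgm}
\Delta_a\Phi\ge c_n\,\mu^{1/n}\quad\text{a.e.},\qquad c_n:=n|B_1|^{1/n}.
\end{equation}

We need the same facts on $\T^n=\R^n/\mathbb Z^n$ \cite{Co,CMS}. Let $f,g\ge1$ be integrable, with equal masses. The dual problem for $\frac12W_2^2(f,g)$ has an optimal pair $(\varphi,\xi)$, unique up to constants. These potentials are $\sqrt n$-Lipschitz and satisfy $D^2\varphi,D^2\xi\le \mathrm{Id}$. The maps $X=\id-\nabla\varphi$ and $Y=\id-\nabla\xi$ are optimal and inverse to each other, $X_\#f=g$, and the Jacobian equations hold a.e. The singular parts of $\Delta\varphi$ and $\Delta\xi$ are nonpositive, so that, as measures,
\begin{equation}\label{amgmT}
\Delta\varphi\le n\Big(1-\Big(\frac{f}{g(X)}\Big)^{1/n}\Big),\qquad
\Delta\xi\le n\Big(1-\Big(\frac{g}{f(Y)}\Big)^{1/n}\Big).
\end{equation}
If such pairs $(f_k,g_k)$ converge narrowly to $(f,g)$, the normalized potentials converge uniformly. By semiconcavity their gradients converge a.e.

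There is also a modulus of continuity $\omega$, depending only on $n$, such that
\begin{equation}\label{linf}
\|\nabla\varphi\|_\infty+\|\nabla\xi\|_\infty\le\omega(W_2(f,g)).
\end{equation}
Indeed $\|\nabla\varphi\|_{2}\le W_2(f,g)$ because $f\ge1$. By the Lipschitz bound, the oscillation of $\varphi$ therefore tends to $0$ with $W_2(f,g)$. Semiconcavity gives $\frac12|\nabla\varphi(x)|^2\le\varphi(x)-\varphi(x-\nabla\varphi(x))$, and the same argument applies to $\xi$.

\subsection{Internal energies and the JKO step}

In this subsection we assume
\begin{equation}\label{F}
\int_1^\infty\frac{P(s)}{s^2}\,ds=\infty,\qquad P(s)=O(s^\alpha)\ \text{ as }s\to0,\ \text{ for some }\alpha\in\Big(\frac n{n+2},1\Big).
\end{equation}
Put $F(s)=s\int_1^sP(r)r^{-2}dr$ and $F(0)=0$. Then $sF'-F=P$ and $dF'=s^{-1}dP$. So $F$ is continuous, strictly convex and superlinear, and $F(s)\ge-Cs^\alpha$. Its conjugate $F^*(p)=\sup_{s\ge0}(ps-F(s))$ is nonnegative and $C^1$ on $\R$, and superlinear at $+\infty$. The function $b=(F^*)'$ is nondecreasing, tends to $\infty$ at $+\infty$, and satisfies $P(b(p))=F^*(p)$. Moreover
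\begin{equation}\label{lower}
F(s)+\tfrac14|x|^2s\ge-\Gamma(x),\qquad \Gamma(x):=F^*(-|x|^2/4),\qquad \Gamma\in L^1(\R^n),
\end{equation}
because $F^*(-t)\le Ct^{-\alpha/(1-\alpha)}$ and $2\alpha/(1-\alpha)>n$.

The following dual description of the JKO step is known, see for instance \cite{JLL}. We include the proof, by Gangbo's perturbation argument \cite{Ga}, because the domain is arbitrary.

\begin{lem}\label{step}
Let $D\neq\emptyset$ be bounded and open, let $h>0$, and let $\mu$ be a probability measure with compact support $K\subset\R^n$. The functional $\int_DF(\rho)+\frac1{2h}W_2^2(\rho,\mu)$ has a unique minimizer $\rho$ in $\Pac_2(D)$. There is a locally Lipschitz function $p$ on $\R^n$ such that $\rho=b(p)$ in $D$, the map $y(x)=x+h\nabla p(x)$ pushes $\rho$ to $\mu$, and
\begin{equation}\label{cconv}
p(x)+\frac{|x-y(x)|^2}{2h}\le p(z)+\frac{|z-y(x)|^2}{2h}\qquad\text{for a.e. $x$ and all $z$.}
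\end{equation}
In particular $\nabla P(\rho)=\nabla F^*(p)=\rho\nabla p$ in $D$.
\end{lem}

\begin{proof}
For $w\in C(K)$ let $p_w(x)=\max_{y\in K}\big(w(y)-|x-y|^2/2h\big)$. We maximize $\int w\,d\mu-\int_DF^*(p_w)$. Replacing $w(y)$ by $\min_{x\in\overline D}\big(p_w(x)+|x-y|^2/2h\big)$ does not decrease $w$ and leaves $p_w$ unchanged on $D$. So we may restrict to equi-Lipschitz functions $w$. Maximizing sequences are then bounded, since $F^*$ is nonnegative and superlinear. Hence a maximizer $w$ exists. Put $p=p_w$.

If $p$ is differentiable at $x$, the maximum defining $p(x)$ is attained only at $y(x)$. This gives \eqref{cconv}, and also $\frac d{d\eps}p_{w+\eps\zeta}(x)|_{\eps=0}=\zeta(y(x))$ for $\zeta\in C(K)$. Optimality of $w$ yields $\int\zeta\,d\mu=\int_D\zeta(y(x))\,b(p(x))\,dx$. Thus $\rho=b(p)\one_D$ is a probability density and $y_\#\rho=\mu$.

Finally, $F(s)\ge p(x)s-F^*(p(x))$ and $|x-y|^2/2h\ge w(y)-p(x)$, with equality for $s=\rho(x)$ and $y=y(x)$. So $\rho$ is a minimizer. It is unique by strict convexity.
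\end{proof}

\section{Assumptions and main results}\label{s3}

A drift assigns to a density $\rho$ a Borel vector field $U[\rho]$ on $\Omega$. Its \emph{flux} is $J[\rho]:=\rho U[\rho]$.

\medskip
\noindent\textbf{Drifts of linear growth.} In the first result $U$ is defined on $\Pac_2(\Omega)$, and we assume:
\begin{itemize}
\item[(U1)] $|U[\rho](x)|\le C\big(|x|+M_2(\rho)^{1/2}\big)$ for every $\rho$ and a.e. $x$;
\item[(U2)] if $\int(1+|x|^2)|\rho_k-\rho|\to0$, then $J[\rho_k]\to J[\rho]$ in $L^1(\Omega_R)$ for every $R$.
\end{itemize}

\begin{thm}\label{thmA}
Let $\Omega\subset\R^n$ be any nonempty open set. Assume \eqref{F}, (U1) and (U2), and let $\rho_0\in\Pac_2(\Omega)$ satisfy $F(\rho_0)\in L^1$. Then \eqref{pde} has a weak solution. More precisely, there is a narrowly continuous curve $(\rho_t)_{t\ge0}$ in $\Pac_2(\Omega)$ along which $M_2(\rho_t)+\int|F(\rho_t)|$ is locally bounded, $P(\rho_t)\in W^{1,1}_\loc(\Omega)$ for a.e. $t$, $\nabla P(\rho)\in L^1((0,T)\times\Omega)$ for all $T$, and
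\begin{equation}\label{weak}
\int_\Omega\phi\,(\rho_t-\rho_0)=-\int_0^t\!\!\int_\Omega\big(\nabla P(\rho)+J[\rho]\big)\cdot\nabla\phi\qquad\text{for all }t\ge0,\ \phi\in C_c^\infty(\R^n).
\end{equation}
Every sequence $h\to0$ has a subsequence along which the scheme \eqref{scheme} below converges to such a solution in $L^1((0,T)\times\Omega)$ for all $T$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.1]{CL}. The energy there is convex and superlinear, with $F(0)=0$ and $P\le C(s+F)$. Hence $P(s)\le Cs$ on $[0,1]$, and \eqref{F} holds. The assumptions of \cite{CL} on the drift include $|W[\rho](x)|\le C(1+|x|)$ and
\[
\int|\nabla V[\rho]|^2d\rho\le C,\qquad\int\big(|\nabla V[\rho]-\nabla V[\mu]|^2+|W[\rho]-W[\mu]|^2\big)d\rho\le CW_2^2(\rho,\mu).
\]
Taking $\rho$ uniform on balls shrinking to a Lebesgue point of $\nabla V[\mu]$ gives (U1) for $U[\mu]$. Then (U2) follows from $\|J[\rho_k]-J[\rho]\|_1\le CW_2(\rho_k,\rho)+\int|U[\rho]|\,|\rho_k-\rho|$. Finally \eqref{weak} implies the weak formulation used in \cite{CL}.
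\end{rem}

\noindent\textbf{Drifts with integrable flux.} Now let $\Omega$ be a smooth domain with compact, possibly empty, boundary. If $\Omega$ is unbounded we assume
\begin{equation}\label{G0}
P(s)=O(s^{1-1/n})\quad\text{as }s\to0 .
\end{equation}
Put
\[
\I(\rho):=\int_\Omega\rho^{1/n}P(\rho).
\]
The drift is defined on the densities $\rho\in\Pac_1(\Omega)$ with $\I(\rho)<\infty$, and we assume:
\begin{itemize}
\item[(J1)] for every $\eps>0$ there is $C_\eps$ such that $\|J[\rho]\|_1\le\eps\I(\rho)+C_\eps M_1(\rho)$ for all $\rho$;
\item[(J2)] if $\rho_k\to\rho$ in $L^1$ and $\I(\rho_k)+M_1(\rho_k)$ is bounded, then $J[\rho_k]\to J[\rho]$ in $L^1(\Omega_R)$ for every $R$.
\end{itemize}
Both conditions hold if $J$ is a bounded continuous map from the probability densities, with the $L^1$ distance, to $L^1$.

We say that a triple $(\rho,u,j)$ \emph{solves} $\partial_t\rho=\Delta u+\dive j$ on $[t_1,t_2]$ if the following holds. The curve $\rho$ is narrowly continuous in $\Pa_1(\overline\Omega)$, $M_1(\rho_t)$ is bounded, and $\rho_t$ is a density for a.e. $t$. The functions $u\ge0$ and $j$ are integrable on every $(t_1,t_2)\times\Omega_R$. For $t_1\le s\le t\le t_2$,
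\begin{equation}\label{vw}
\int\phi\,d\rho_t-\int\phi\,d\rho_s=\int_s^t\!\!\int_\Omega(u\Delta\phi-j\cdot\nabla\phi)\qquad\text{for all $\phi\in C_c^\infty(\R^n)$ with $\partial_\nu\phi=0$ on $\partial\Omega$.}
\end{equation}
A \emph{very weak solution} of the equation in \eqref{pde} is a curve $\rho$ for which $(\rho,P(\rho),J[\rho])$ is such a triple.

\begin{thm}\label{thmB}
Let $\Omega$ be a smooth domain with compact boundary. Assume \eqref{G}, (J1), (J2), and also \eqref{G0} if $\Omega$ is unbounded. For every $\rho_0\in\Pa_1(\overline\Omega)$, problem \eqref{pde} has a very weak solution defined for all $t\ge0$, and $\int_0^T\I(\rho_t)\,dt<\infty$ for every $T$.
\end{thm}

\begin{thm}\label{thmC}
Let $\Omega=B_1$ and suppose that \eqref{G} fails. There is a drift, defined on all probability densities and with a bounded and $L^1$-continuous flux, for which \eqref{pde} with $\rho_0=\delta_0$ has no very weak solution on any interval $[0,T]$, $T>0$.
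\end{thm}

For $P(s)=s^m$ the exact range is therefore $m>1-1/n$. For $m\le1-1/n$, Proposition \ref{blow} gives a drift with no global solution for any initial datum.

\medskip
\noindent\textbf{The splitting scheme.} In the setting of Theorem \ref{thmA}, let $h>0$ be small and $D_h=\Omega_{1/h}$. Fix a bounded set $E\subset\Omega$ of positive measure on which $\rho_0$ is bounded. We start from
\[
\rho_h^0=\rho_0\one_{D_h}+\Big(\int_{\Omega\setminus D_h}\rho_0\Big)\frac{\one_E}{|E|}\ \le\ \bar\rho:=\rho_0+\frac{\one_E}{|E|},
\]
and note that $F_+(\bar\rho)+(1+|x|^2)\bar\rho\in L^1$. We then alternate an explicit transport step and a JKO step:
\begin{equation}\label{scheme}
\tilde\rho_h^{k+1}=(\id-hU[\rho_h^k])_\#\rho_h^k,\qquad
\rho_h^{k+1}=\argmin_{\rho\in\Pac_2(D_h)}\Big\{\int F(\rho)+\frac1{2h}W_2^2(\rho,\tilde\rho_h^{k+1})\Big\}.
\end{equation}
By (U1), $\tilde\rho_h^{k+1}$ has compact support. So Lemma \ref{step} applies and provides a function $p_h^{k+1}$. We set $\rho_h(t)=\rho_h^k$ for $t\in[kh,(k+1)h)$.

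Schemes of this type appear in \cite[Section 5]{MS} and, for gradient drifts, in \cite{SKL}. The measure $\tilde\rho_h^{k+1}$ may be singular and may charge the complement of $\Omega$. The Helmholtz decomposition in \cite{CL} rules this out. It causes no difficulty here, because we compare $\rho_h^{k+1}$ directly with $\rho_h^k$.

\section{Estimates}\label{s4}

\subsection{A priori estimates for the scheme}

Fix $T>0$. Constants may depend on $T$ but not on $h$.

\begin{prop}\label{basic}
For small $h$,
\[
\sup_{kh\le T+h}\Big(\int|F(\rho_h^k)|+M_2(\rho_h^k)\Big)+h\sum_{0\le kh\le T}\int|\nabla p_h^{k+1}|^2\rho_h^{k+1}\le C .
\]
\end{prop}

\begin{proof}
Write $p=p_h^{k+1}$, $U=U[\rho_h^k]$ and $q=p+|x|^2$. By the gluing lemma there is a coupling $\gamma^k(dx,dz)$ of $\rho_h^{k+1}$ and $\rho_h^k$ such that
\begin{equation}\label{glue}
x+h\nabla p(x)=z-hU(z)\qquad\gamma^k\text{-a.e.}
\end{equation}
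Then \eqref{cconv} reads $p(x)-p(z)\le\frac h2(|U(z)|^2-|\nabla p(x)|^2)$. Also $|x|^2-|z|^2\le2|z||x-z|+|x-z|^2$. For $h\le1/16$, Young's inequality and (U1) give
\begin{equation}\label{point}
q(x)-q(z)\le-\frac h4|\nabla p(x)|^2+Ch\big(|z|^2+M_2(\rho_h^k)\big)\qquad\gamma^k\text{-a.e.}
\end{equation}
Let $\E(\rho)=\int(F(\rho)+|x|^2\rho)$. Since $p(x)$ is a subgradient of $F$ at $\rho_h^{k+1}(x)$,
\[
\E(\rho_h^{k+1})-\E(\rho_h^k)\le\int(q(x)-q(z))\,d\gamma^k\le-\frac h4\int|\nabla p|^2\rho_h^{k+1}+ChM_2(\rho_h^k).
\]
By \eqref{lower}, $\int|F(\rho)|+M_2(\rho)\le C(\E(\rho)+C)$. The discrete Gronwall lemma concludes the proof.
\end{proof}

To use (U2) we must also show that no second moment escapes to infinity.

\begin{prop}\label{tails}
Let $\tau_h(R,t)=\int_{|x|>R}|x|^2\rho_h(t)$. Along any sequence $h\to0$,
\[
d(t):=\lim_{R\to\infty}\limsup_{h\to0}\tau_h(R,t)=0\qquad\text{for all }t\in[0,T].
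\]
\end{prop}

\begin{proof}
For $\lambda>0$ put $G_\lambda(x,s)=\int_0^s(F'(r)+|x|^2-\lambda)_+dr$ and $\E_\lambda(\rho)=\int G_\lambda(x,\rho)$. The function $G_\lambda$ is nonnegative, nondecreasing and convex in $s$. The number $(q(x)-\lambda)_+$ is a subgradient at $s=\rho_h^{k+1}(x)$. By \eqref{point},
\[
\E_\lambda(\rho_h^{k+1})-\E_\lambda(\rho_h^k)\le\int\big[(q(x)-\lambda)_+-(q(z)-\lambda)_+\big]d\gamma^k\le Ch\int_{\{q(x)>\lambda\}}(1+|z|^2)\,d\gamma^k .
\]
If $q(x)>\lambda$, then $|x|^2>\lambda/2$ or $\rho_h^{k+1}(x)\ge b(\lambda/2)$. By Proposition \ref{basic}, $\gamma^k(\{q(x)>\lambda\})\le e(\lambda)$, where $e$ is independent of $h,k$ and tends to $0$ as $\lambda\to\infty$. For $|x|^2\ge4\lambda$, \eqref{lower} gives $G_\lambda(x,s)\ge F(s)+\frac34|x|^2s\ge\frac12|x|^2s-\Gamma(x)$. Summing over $k$, we obtain for every $R$
\[
\tfrac12\tau_h(2\sqrt\lambda,t)\le\int_{|x|^2\ge4\lambda}\Gamma+\E_\lambda(\bar\rho)+C(1+R^2)e(\lambda)+C\int_0^t\tau_h(R,s)\,ds .
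\]
Since $G_\lambda(x,s)\le F_+(s)+(P(1)+|x|^2)s$, dominated convergence gives $\E_\lambda(\bar\rho)\to0$. Let $h\to0$, then $\lambda\to\infty$, then $R\to\infty$. The functions $\tau_h$ are uniformly bounded, so Fatou's lemma yields $d(t)\le C\int_0^td(s)\,ds$. Hence $d=0$.
\end{proof}

\subsection{An estimate for integrable fluxes}

In this subsection $\Omega$ is smooth with compact boundary. The triple $(\rho,u,j)$ solves $\partial_t\rho=\Delta u+\dive j$ on $[t_1,t_2]$, and $u,j\in L^1((t_1,t_2)\times\Omega)$. No relation between $u$ and $\rho$ is assumed.

\begin{lem}\label{bdry}
If $\phi$ is smooth, has bounded first and second derivatives, and satisfies $\partial_\nu\phi\ge0$ on $\partial\Omega$, then \eqref{vw} holds with $\le$ in place of equality.
\end{lem}

\begin{proof}
By a cut-off at infinity we may assume that $\phi$ has compact support. Near $\partial\Omega$, let $d$ be the distance to $\partial\Omega$, and let $a\ge0$ be the extension of $\partial_\nu\phi$ that is constant along normals. Take $\beta$ smooth and convex, with $\beta'(0)=-1$ and $\beta=0$ on $[1,\infty)$. For small $\delta$, the function $\phi_\delta=\phi-\delta a\beta(d/\delta)$ has zero normal derivative. It tends uniformly to $\phi$, and
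\[
\Delta\phi_\delta\le\Delta\phi+C\one_{\{d<\delta\}},\qquad|\nabla\phi_\delta-\nabla\phi|\le C\one_{\{d<\delta\}} .
\]
Apply \eqref{vw} to $\phi_\delta$ and let $\delta\to0$.
\end{proof}

\begin{prop}\label{kry}
Let $\chi\ge0$ and $\psi$ be smooth on $\R^n$. Assume that $\nabla\chi$ has compact support in $\Omega$, that $\nabla\psi$ and $D^2\psi$ are bounded, that $\partial_\nu\psi\ge\chi$ on $\partial\Omega$, and that $\int\chi\,d\rho_t\le1$ for all $t$. Then
\begin{equation}\label{kryineq}
\int\psi\,d\rho_{t_2}+c_n\int_{t_1}^{t_2}\!\!\int_\Omega\chi^{1+1/n}\rho^{1/n}u\le1+\int|x|\chi\,d\rho_{t_2}+\int\psi\,d\rho_{t_1}+\int_{t_1}^{t_2}G(t)\,dt,
\end{equation}
where
\[
G=\int_\Omega\Big[u\big(\Delta\psi+2|\nabla\chi|+(1+|x|)|\Delta\chi|\big)-j\cdot\nabla\psi+|j|\big(\chi+(1+|x|)|\nabla\chi|\big)\Big].
\]
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of convex $1$-Lipschitz functions $\Phi$ on $\R^n$ with $\int\Phi\,d\sigma=0$ and $\int\Phi^*d\sigma<\infty$. They satisfy $|\Phi(x)|\le1+|x|$. Put
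\[
\Lambda_\Phi(t)=\int(\psi-\chi\Phi)\,d\rho_t-\int\Phi^*d\sigma,\qquad\Lambda(t)=\sup_{\Phi\in\mathcal K}\Lambda_\Phi(t).
\]
We have $\int\chi\Phi\,d\rho_t=\int\Phi\,d\mu_t$ for the probability measure $\mu_t=\chi\rho_t+(1-\int\chi\,d\rho_t)\sigma$. Integrating $\Phi(x)+\Phi^*(y)\ge x\cdot y$ against $\mu_t\otimes\sigma$ bounds $\Lambda$ from above. The choice $\Phi(x)=|x|-\int|y|\,d\sigma$ bounds it from below. The result is
\begin{equation}\label{Lam}
\int\psi\,d\rho_t-1-\int|x|\chi\,d\rho_t\le\Lambda(t)\le\int\psi\,d\rho_t .
\end{equation}
If $\rho_t$ is a density, the supremum is attained at the normalized Brenier potential from $\mu_t$ to $\sigma$, because equality holds in Young's inequality on the graph of its gradient.

Let $\Phi\in\mathcal K$ and let $\Phi_\eps$ be a mollification. Lemma \ref{bdry} applies to $\psi-\chi\Phi_\eps$. Since $\Delta\Phi_\eps\ge0$ and $\Delta\Phi_\eps\to\Delta_a\Phi$ a.e., Fatou's lemma gives
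\begin{equation}\label{incr}
\Lambda_\Phi(t)-\Lambda_\Phi(s)\le\int_s^tG-\int_s^t\!\!\int_\Omega\chi u\,\Delta_a\Phi\qquad(s<t).
\end{equation}
Hence $\Lambda(t)-\int_{t_1}^tG$ is nonincreasing. For a.e. $t$, this function is differentiable at $t$, $\rho_t$ is a density, and $\frac1{t-s}\int_s^tu\to u(t)$ in $L^1(\Omega)$ as $s\uparrow t$. For such $t$ take the Brenier potential $\Phi$ at time $t$, so that $\Lambda(t)-\Lambda(s)\le\Lambda_\Phi(t)-\Lambda_\Phi(s)$. By \eqref{incr}, Fatou's lemma and \eqref{amgm},
\[
\frac d{dt}\Big(\Lambda(t)-\int_{t_1}^tG\Big)\le-\int_\Omega\chi u(t)\Delta_a\Phi\le-c_n\int_\Omega\chi^{1+1/n}\rho_t^{1/n}u(t).
\]
The increment of a nonincreasing function is at most the integral of its derivative. Together with \eqref{Lam}, this proves \eqref{kryineq}.
\end{proof}

\section{Convergence and proofs of Theorems \ref{thmA} and \ref{thmB}}\label{s5}

We work on a fixed interval $[0,T]$ and extract subsequences without relabelling. A diagonal argument then gives solutions for all times.

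\subsection{Convergence of the scheme}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{glue} and Proposition \ref{basic},
\begin{equation}\label{sq}
\sum_{0\le kh\le T}\int|x-z|^2d\gamma^k\le Ch .
\end{equation}
Hence $W_2(\rho_h(t),\rho_h(s))\le C\sqrt{|t-s|+h}$. The densities $\rho_h(t)$ are tight and equi-integrable. By the refined Ascoli theorem \cite[Proposition 3.3.1]{AGS}, $\rho_h(t)\rightharpoonup\rho_t$ in $L^1(\Omega)$ for every $t$, where $\rho$ is a narrowly continuous curve starting from $\rho_0$. It inherits the bounds on the energy and the second moment.

Let $v_h(t)=\rho_h^k\nabla p_h^k$ on $[kh,(k+1)h)$ for $k\ge1$, and $v_h=0$ on $[0,h)$. Thus $v_h(t)=\nabla P(\rho_h(t))$ in $D_h$ for $t\ge h$. By the Cauchy--Schwarz inequality, $\iint_Z|v_h|\le C(\iint_Z\rho_h)^{1/2}$ for every measurable $Z\subset(0,T)\times\Omega$. So we may assume $v_h\rightharpoonup v$ in $L^1((0,T)\times\Omega)$.

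Fix $t>0$ and $A>0$. Along any subsequence with $\|v_h(t)\|_1\le A$, the functions $\arctan P(\rho_h(t))$ are eventually bounded in $W^{1,1}$ of each ball contained in $\Omega$. A further subsequence converges a.e. Since $P$ is strictly increasing, so does $\rho_h(t)$, and Vitali's theorem gives $\rho_h(t)\to\rho_t$ in $L^1$. Therefore $\|\rho_h(t)-\rho_t\|_1\one_{\{\|v_h(t)\|_1\le A\}}\to0$ for every $t>0$. The set $\{t:\|v_h(t)\|_1>A\}$ has measure at most $C/A$. We conclude that $\rho_h\to\rho$ in $L^1((0,T)\times\Omega)$. We may assume that the convergence also holds a.e., and in $L^1(\Omega)$ for a.e. $t$.

With $\beta_L(s)=L\arctan(s/L)$, we can now pass to the limit in $\nabla\beta_L(P(\rho_h))=\beta_L'(P(\rho_h))v_h$. This gives $\nabla\beta_L(P(\rho_t))=\beta_L'(P(\rho_t))v(t)$ for a.e. $t$ and all integers $L\ge1$. On each ball the medians of $\beta_L(P(\rho_t))$ are bounded in $L$. By Poincar\'e's inequality, so are their $L^1$ norms. Letting $L\to\infty$ shows that $P(\rho_t)\in W^{1,1}_\loc$ and $\nabla P(\rho_t)=v(t)$.

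By Proposition \ref{tails}, $\int(1+|x|^2)|\rho_h(t)-\rho_t|\to0$ for a.e. $t$. Then (U1), (U2) and dominated convergence give $J[\rho_h]\to J[\rho]$ in $L^1((0,T)\times\Omega_R)$. Finally, for $\phi\in C_c^\infty(\R^n)$, Taylor's formula and \eqref{glue} give
\[
\int\phi\,(\rho_h^{k+1}-\rho_h^k)=-h\int\nabla\phi\cdot\big(\rho_h^{k+1}\nabla p_h^{k+1}+J[\rho_h^k]\big)+O\Big(h^2+h^2\int|\nabla p_h^{k+1}|^2\rho_h^{k+1}\Big).
\]
The errors add up to $O(h)$. Summing over $k$ and letting $h\to0$ proves \eqref{weak}.
\end{proof}

\subsection{Strong convergence without gradient bounds}

The next lemma replaces the div--curl lemma. It uses the signs of $f_k$ and $u_k$, and needs no integrability beyond $L^1$.

\begin{lem}\label{divcurl}
Let $f_k\ge1$, $u_k\ge0$ and $j_k$ be integrable on $(0,T)\times\T^n$, with $\partial_tf_k=\Delta u_k+\dive j_k$ in distributions. For $t$ outside a fixed compact subinterval of $(0,T)$, assume that $u_k=0$, $j_k=0$ and $f_k=f_*(x)$, where $f_*$ is a fixed function. Assume also that $f_k\rightharpoonup f$ and $u_k\rightharpoonup u$ in $L^1$, and that the functions $t\mapsto\|j_k(t)\|_1$ are equi-integrable. If $0\le a_k\le u_kf_k^{1/n}$ and $a_k\to a$ weakly-$*$ in $L^\infty$, then
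\[
\iint a\,f^{-1/n}\le\iint u .
\]
\end{lem}

\begin{proof}
We may assume that $f_k,u_k,j_k$ are smooth. Indeed, mollify the $k$-th triple at a sufficiently small scale and replace $a_k$ by $\min(a_k,u_kf_k^{1/n})$. This changes none of the limits, and $f_k$ keeps equal values near $t=0$ and $t=T$.

By the equation and equi-integrability, $f_k(t)$ converges narrowly, uniformly in $t$, to a narrowly continuous representative of $f$. We may assume that $j_k$ converges weakly-$*$ to a finite measure $j$. Let $(g,\bar u,\bar\jmath)$ be the space-time mollification of $(f,u,j)$ at a small scale $\eps$. It solves the same linear equation, $g\ge1$, and $\sup_tW_2(f(t),g(t))\to0$ as $\eps\to0$.

Let $(\varphi_k,\xi_k)$ be the potentials, and $X_k$ the optimal map, from $f_k(t)$ to $g(t)$. By \eqref{linf},
\[
\delta_\eps:=\limsup_{k\to\infty}\ \sup_t\big(\|\nabla\varphi_k\|_\infty+\|\nabla\xi_k\|_\infty\big)\to0\qquad\text{as }\eps\to0 .
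\]
By duality, $\frac12W_2^2(f_k(t),g(t))$ is a maximum of smooth equi-Lipschitz functions of $t$. So it is Lipschitz, with derivative $\int(\varphi_k\partial_tf_k+\xi_k\partial_tg)$ for a.e. $t$. It takes the same value near $0$ and near $T$. Inserting the two equations and using \eqref{amgmT}, we obtain
\[
n\iint a_k\,g(X_k)^{-1/n}\le n\iint u_k+\iint\xi_k\Delta\bar u+\iint\big(|j_k||\nabla\varphi_k|+|\bar\jmath||\nabla\xi_k|\big).
\]
For a.e. $t$, let $(\varphi,\xi)$ and $X,Y$ be the potentials and maps between the densities $f(t)$ and $g(t)$. As $k\to\infty$, $\xi_k\to\xi$ and $g(X_k)^{-1/n}\to g(X)^{-1/n}$, a.e. and boundedly. We pass to the limit and only then apply \eqref{amgmT} to $\xi$. This gives
\begin{equation}\label{epsineq}
\iint a\,g(X)^{-1/n}\le\iint u+\iint\bar u\,\Big(1-\Big(\frac g{f(Y)}\Big)^{1/n}\Big)_++C\delta_\eps ,
\end{equation}
with $C$ independent of $\eps$.

Let $\eps\to0$ along a sequence such that $g(t)\to f(t)$ in $L^1(\T^n)$ for a.e. $t$. Fix such a $t$. For any continuous $\zeta$ with $0\le\zeta\le1$, the relation $X_\#f=g$ gives
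\[
\int\Big|\frac1{f(Y)}-\frac1g\Big|g=\int\Big|\frac1f-\frac1{g(X)}\Big|f\le\int|1-\zeta f|+\int|\zeta-\zeta(X)|f+\int|1-\zeta g| .
\]
The right-hand side tends to $2\int|1-\zeta f|$. This is arbitrarily small when $\zeta$ approximates $1/f$ in $L^1(f\,dx)$. Hence $g(X)\to f$ and $g/f(Y)\to1$ in measure on $(0,T)\times\T^n$. Since $\bar u\to u$ in $L^1$, the claim follows from \eqref{epsineq}.
\end{proof}

\begin{prop}\label{compact}
Let $(\rho_k,u_k,j_k)$ solve $\partial_t\rho_k=\Delta u_k+\dive j_k$ on $[0,T]$, with $u_k=P_k(\rho_k)$ and $P_k\to P$ locally uniformly on $[0,\infty)$. Assume that $\rho_k\rightharpoonup\rho$ and $u_k\rightharpoonup u$ in $L^1_\loc((0,T)\times\Omega)$, and that the functions $t\mapsto\|j_k(t)\|_1$ are equi-integrable. Then $\rho_k\to\rho$ locally in measure.
\end{prop}

\begin{proof}
Let $\pi_{t,x}$ be the Young measure of a subsequence of $(\rho_k)$. By weak convergence in $L^1_\loc$, $\rho=\int s\,d\pi$ and $u=\int P(s)\,d\pi$. It suffices to prove that $\pi_{t,x}$ is a Dirac mass for a.e. $(t,x)$.

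Let $Q\Subset\Omega$ be an open cube of side less than $1$, viewed as a subset of $\T^n$. Let $e$ be a smooth probability density on $\T^n$ that vanishes on $Q$. Given $\lambda\ge1$ and $\chi\in C_c^\infty((0,T)\times Q)$ with $0\le\chi\le1$, put
\[
f_k=\lambda+\chi\rho_k+\Big(1-\int\chi\rho_k\,dx\Big)e,\qquad r_k=\rho_k\partial_t\chi+u_k\Delta\chi-j_k\cdot\nabla\chi .
\]
Then $f_k\ge1$ and
\[
\partial_tf_k=\Delta(\chi u_k)+\dive(\chi j_k-2u_k\nabla\chi)+\Big[r_k-\Big(\int r_k\,dx\Big)e\Big].
\]
The bracket has zero mean in $x$, and the Green function of $\T^n$ has an integrable gradient. So the bracket is the divergence of a field with $L^1(\T^n)$ norm at most $C\|r_k(t)\|_1$.

Lemma \ref{divcurl} therefore applies to $f_k$, $\chi u_k$ and $a_k=\min\big(A,\chi u_k(\lambda+\chi\rho_k)^{1/n}\big)$, for every $A>0$. Letting $A\to\infty$, we get
\[
\iint\chi\int P(s)\Big(\frac{\lambda+\chi s}{\lambda+\chi\rho}\Big)^{1/n}d\pi(s)\le\iint\chi u .
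\]
Let $\chi$ tend to the indicator of a box, and use Fatou's lemma and Lebesgue's differentiation theorem. For a.e. $(t,x)$ and all integers $\lambda\ge1$ we obtain
\[
\int P(s)\,b_\lambda(s)\,d\pi(s)\le0,\qquad b_\lambda(s):=n(\lambda+\rho)\Big[\Big(\frac{\lambda+s}{\lambda+\rho}\Big)^{1/n}-1\Big].
\]
Here $b_\lambda\ge-n\rho$, and $b_\lambda(s)\to s-\rho$ as $\lambda\to\infty$. By Fatou's lemma $\int P(s)(s-\rho)\,d\pi\le0$, that is, $\int(P(s)-P(\rho))(s-\rho)\,d\pi\le0$. Since $P$ is strictly increasing, $\pi=\delta_\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\emph{Step 1: approximation.} Put
\[
P_k(s)=\min(1,ks)P(s)+\frac sk,\qquad\I_k(\rho)=\int\rho^{1/n}P_k(\rho).
\]
Each $P_k$ satisfies \eqref{F}, with $P_k(s)=O(s)$ at $0$. Moreover $P_k\to P$ locally uniformly, $P_k(s)\le P(s)+s$, and $P_k\ge P$ on $[1,\infty)$.

Fix a ball $B\subset\Omega$ and let $L_0=2/|B|$. For $k\ge L_0$ and a probability density $\rho$, define
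\[
S_k\rho=\min(\rho,k)+\|(\rho-k)_+\|_1\,\frac{(L_0-\rho)_+\one_B}{\int_B(L_0-\rho)_+}.
\]
The denominator is at least $1$. So $S_k$ is an $L^1$-continuous map into probability densities, and $S_k\rho\le\max(\min(\rho,k),L_0\one_B)$. Using \eqref{G0} when $\Omega$ is unbounded, we find
\begin{equation}\label{Sk}
\I(S_k\rho)\le\min\big(C_k,\ \I_k(\rho)+C\big),\qquad M_1(S_k\rho)\le M_1(\rho)+C .
\end{equation}
Let $J_k[\rho](x)$ be the projection of $J[S_k\rho](x)$ onto the closed ball of centre $0$ and radius $k\rho(x)$. This is the flux of a drift bounded by $k$. It satisfies (U2), by (J2) and \eqref{Sk}.

Choose bounded, compactly supported densities $\rho_{0,k}$ that converge narrowly to $\rho_0$ with $M_1$ bounded. Theorem \ref{thmA} gives solutions $\rho_k$ for the data $P_k,J_k,\rho_{0,k}$. Put $u_k=P_k(\rho_k)$ and $j_k=J_k[\rho_k]$.

Up to a null set, $\Omega$ is the disjoint union of a bounded Lipschitz domain and a (possibly empty) family of unit cubes. For $L$ large, $(u_k(t)-P_k(L))_+$ vanishes on at least half of each piece. By Poincar\'e's inequality its integral is at most $C\|\nabla u_k(t)\|_1$. Also $\min(u_k,P_k(L))\le C_k\rho_k$. Thus $u_k\in L^1(0,T;W^{1,1}(\Omega))$, and Green's formula shows that $(\rho_k,u_k,j_k)$ satisfies \eqref{vw}.

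\smallskip
\emph{Step 2: uniform bounds.} Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Take $\psi=2\langle x\rangle+\psi_0$, where $0\le\psi_0\in C_c^\infty(\R^n)$ and $\partial_\nu\psi_0\ge3$ on $\partial\Omega$. Write $m_k(t)=M_1(\rho_k(t))$ and $I_k(t)=\I_k(\rho_k(t))$. Proposition \ref{kry} with $\chi=1$ shows that $I_k$ is integrable and that
\begin{equation}\label{apriori}
m_k(t)+\int_0^tI_k\le C+C\int_0^t\Big(\int_\Omega u_k|\Delta\psi|+\|j_k\|_1\Big).
\end{equation}
We claim that, for every $\eps>0$,
\begin{equation}\label{small}
\int_\Omega u_k|\Delta\psi|+\|j_k\|_1\le\eps I_k+C_\eps m_k .
\end{equation}
For $j_k$ this follows from (J1) and \eqref{Sk}. The integral over $\{\rho_k>L\}$ is at most $CL^{-1/n}I_k$. The integral over $\{\rho_k\le L\}$ is at most $C_L$ if $\Omega$ is bounded. If $\Omega$ is unbounded, \eqref{G0} and Young's inequality give, on this set,
\[
u_k|\Delta\psi|\le C_L\rho_k^{1-1/n}|\Delta\psi|\le C_L\big(\langle x\rangle\rho_k+\langle x\rangle^{1-n}|\Delta\psi|^n\big).
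\]
The last term is integrable because $\Delta\langle x\rangle=(n-1)\langle x\rangle^{-1}+\langle x\rangle^{-3}$. This proves \eqref{small}. Taking $\eps$ small in \eqref{apriori} and using Gronwall's lemma, we get
\begin{equation}\label{unif}
\sup_{[0,T]}m_k+\int_0^TI_k\le C .
\end{equation}

\emph{Step 3: compactness.} By \eqref{small} and \eqref{unif}, the functions $\|j_k(t)\|_1$ are equi-integrable on $(0,T)$. For $L\ge1$,
\[
\iint_{\{\rho_k>L\}}u_k\le CL^{-1/n},\qquad\iint_{\{\rho_k>L\}}\rho_k\le C\sup_{s\ge L}\frac{s^{1-1/n}}{P(s)} .
\]
Both bounds tend to $0$ as $L\to\infty$, the second by \eqref{G}. Together with the moment bound, this shows that $(\rho_k)$ is weakly relatively compact in $L^1((0,T)\times\Omega)$, and $(u_k)$ in every $L^1((0,T)\times\Omega_R)$.

It follows that $t\mapsto\int\phi\rho_k(t)$ is equicontinuous for every test function in \eqref{vw}. These functions are dense in $C_0(\overline\Omega)$, by the correction used in Lemma \ref{bdry}. Hence $\rho_k(t)\to\rho_t$ narrowly for every $t$, where $\rho$ is narrowly continuous, starts from $\rho_0$ and has bounded $M_1$. By weak compactness in $L^1$, $\rho_t$ is a density for a.e. $t$. Proposition \ref{compact} and Vitali's theorem give
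\[
\rho_k\to\rho\ \text{ in }L^1((0,T)\times\Omega),\qquad u_k\to P(\rho)\ \text{ in }L^1((0,T)\times\Omega_R).
\]
By Fatou's lemma $\int_0^T\I(\rho_t)\,dt<\infty$, so $J[\rho]$ is integrable by (J1).

\smallskip
\emph{Step 4: the flux.} We may assume that $\rho_k(t)\to\rho_t$ in $L^1$ for a.e. $t$. Then also $S_k\rho_k(t)\to\rho_t$. Pointwise,
\[
|j_k-J[\rho]|\le|J[S_k\rho_k]-J[\rho]|+(|J[\rho]|-k\rho_k)_+ .
\]
For a.e. $t$ the last term tends to $0$ in $L^1(\Omega)$, because $J[\rho]$ vanishes where $\rho$ does. Put $e_k(t)=\|j_k(t)-J[\rho_t]\|_{L^1(\Omega_R)}$. By (J2) and \eqref{Sk}, $e_k\one_{\{I_k\le A\}}\to0$ a.e. for each $A$. Since $|\{I_k>A\}|\le C/A$ and $(e_k)$ is equi-integrable, $e_k\to0$ in $L^1(0,T)$. Every term of \eqref{vw} now passes to the limit. \qed

\section{On the necessity of the growth condition}\label{s6}

We begin with a simple case, which includes $P(s)=s^m$ for $m\le1-1/n$.

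\begin{prop}\label{blow}
Let $\Omega=B_1$ and $P(s)\le C(1+s^{1-1/n})$. There is a drift with a bounded and $L^1$-continuous flux such that, whatever $\rho_0$ is, \eqref{pde} has no very weak solution on $[0,T]$ for $T>1$.
\end{prop}

\begin{proof}
Let $N(\rho)=\int|x|^2d\rho$ and
\[
J[\rho]=n\,\frac{\int P(\rho)}{\int|y|P(\rho)}\,P(\rho)\frac x{|x|}+\frac{\rho\,x}{\sqrt{N(\rho)}} .
\]
This flux is continuous in $L^1$. Since $\|P(\rho)\|_{n/(n-1)}\le C$, we have $\int P(\rho)\le Cr+r^{-1}\int|y|P(\rho)$ for all $r>0$. Hence $(\int P(\rho))^2\le C\int|y|P(\rho)$, and $J$ is bounded. Lemma \ref{bdry} with $\phi=|x|^2$ gives $N(\rho_t)-N(\rho_s)\le-2\int_s^t\sqrt{N(\rho)}$. As $N\le1$, this forces $\rho_t=\delta_0$ for $t\ge1$. But $\rho_t$ must be a density for a.e. $t$.
\end{proof}

In general, failure of \eqref{G} controls $P$ only along a sequence of levels. The next lemma uses the value of $P$ at a single level to confine the solution at the corresponding scale.

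\begin{lem}\label{trap}
There are constants $a\ge3$, $L>0$ and $C_1$, depending only on $n$, with the following property. Let $\Omega=B_R$ with $R>2$, let $M\ge\max(1,P(L))$, and let $A>0$. There is a smooth $\psi\ge0$, with $\psi=0$ on $B_{1/4}$ and $\psi\ge A$ outside $B_2$, and there is a flux $J$, defined on the densities for which $N(\rho):=\int\psi\,d\rho\in[a,4a]$, such that:
\begin{itemize}
\item[(i)] $J$ is $L^1$-continuous, $J[\rho]$ vanishes where $\rho$ does, and $\|J[\rho]\|_1\le C_1M^2$;
\item[(ii)] every very weak solution on $[t_1,t_2]$ along which $N\in[a,4a]$ satisfies $N(\rho_{t_2})\le N(\rho_{t_1})+2$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof $C$ depends only on $n$.

\emph{The weights.} Fix a smooth nondecreasing $\vartheta$ with $\vartheta=1$ on $(-\infty,0]$ and $\vartheta(s)=s$ for $s\ge2$. For $0<\delta\le1/4$ put $\ell(x)=\delta\,\vartheta((1-|x|^2)/\delta)$. Then $\ell\le1$ and $\ell=\delta$ outside $B_1$. Uniformly in $\delta$, $\ell$ is comparable to $\delta+(1-|x|)_+$ and $|\nabla\ell|+\ell|D^2\ell|\le C$. Fix a smooth nondecreasing $\eta$ with $\eta=0$ on $[0,1/4]$ and $\eta=1$ on $[1/2,\infty)$. Let $\psi$ be the radial function with $\psi(0)=0$ whose radial derivative is $\psi'$, where
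\[
\psi'=\eta(|x|)\,\ell^{-2n-1},\qquad\chi=\kappa\,\ell^{-2n},\qquad H=\ell^{-2n-2}\one_{B_1}+\delta^{-2n-1}\one_{\R^n\setminus B_1}.
\]
Outside $B_2$ we have $\psi\ge\delta^{-2n-1}$, which exceeds $A$ for small $\delta$. Fix $a\ge3$, independent of $\delta$, such that $\psi\le a/2$ on $B_{1/2}$.

For $|x|\ge1/2$ we have $\ell^{-2n}+(1+|x|)|\nabla\ell^{-2n}|\le C\psi'$. Integrating along rays gives $(1+|x|)\ell^{-2n}\le C(1+\psi)$ everywhere. So we can fix $\kappa=\kappa(n)>0$ such that
\begin{equation}\label{w1}
\chi+(1+|x|)|\nabla\chi|\le\tfrac12\psi'\ \text{ for }|x|\ge\tfrac12,\qquad\int(1+|x|)\chi\,d\rho\le1\ \text{ if }N(\rho)\le4a .
\end{equation}
Next we fix $C_0=C_0(n)$ and then, using $H\le\ell^{-2n-2}$, a level $L=L(n)$ such that
\begin{equation}\label{w2}
\Delta\psi+2|\nabla\chi|+(1+|x|)|\Delta\chi|\le C_0H\le c_nL^{1/n}\chi^{1+1/n}.
\end{equation}

\emph{The flux.} For a density with $a\le N(\rho)\le4a$, put
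\[
w=H\,P(\min(\rho,L)),\qquad v=(w+\psi\rho)\one_{\{|x|>1/2\}},\qquad J[\rho]=2C_0\,\frac{\int w}{\int v\psi'}\;v\,\frac x{|x|}.
\]
We have $\int v\psi'\ge\int v\ge N(\rho)-a/2\ge1$. So $J$ is well defined and continuous, and it vanishes where $\rho$ does. Also $\int w\le\int v+CM\le CM\int v$. We claim that, for small $\delta$,
\begin{equation}\label{layer}
\int_{\{\psi'\le\tau\}}v\le CM\tau\qquad\text{for all }\tau>0 .
\end{equation}
The left-hand side vanishes for $\tau<1$. For $\tau\ge1$ the term $\psi\rho$ contributes at most $4a\tau$. The part of $w$ in $B_1$ contributes at most
\[
M\int_{B_1\cap\{\ell\ge\tau^{-1/(2n+1)}\}}\ell^{-2n-2}\le CM\tau .
\]
The part of $w$ outside $B_1$ counts only when $\tau\ge\delta^{-2n-1}$. It then contributes at most $\tau\int_{B_R\setminus B_1}P(\min(\rho,L))$. The mass of $\rho$ outside $B_2$ is at most $4a\delta^{2n+1}$. So, for every $s>0$, the last integral is at most
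\[
M|B_2|+P(s)|B_R|+4aM\delta^{2n+1}/s .
\]
This is at most $CM$ if we choose first $s$ and then $\delta$ small, depending on $P$ and $R$. This proves \eqref{layer}.

It follows that $\int v\le CM\tau+\tau^{-1}\int v\psi'$ for all $\tau>0$. Hence $(\int v)^2\le CM\int v\psi'$ and $\|J[\rho]\|_1\le CM^2$, which proves (i).

\emph{Confinement.} By \eqref{w1}, Proposition \ref{kry} applies to the solution in (ii). By \eqref{w1} and \eqref{w2}, and because $J$ points radially outwards,
\[
G\le C_0\int HP(\rho)-\frac12\int|J[\rho]|\psi'=C_0\int\big(HP(\rho)-w\big)\le C_0\int_{\{\rho>L\}}HP(\rho)\le c_n\int\chi^{1+1/n}\rho^{1/n}P(\rho).
\]
By \eqref{kryineq} the last expression is integrable in time, so it cancels with the left-hand side of \eqref{kryineq}. What remains is $N(\rho_{t_2})\le N(\rho_{t_1})+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
There are $\Theta>0$ and $s_k\to\infty$ with $P(s_k)\le\Theta s_k^{1-1/n}$. Put $r_k=(L/s_k)^{1/n}$. Passing to a subsequence, we assume $r_1\le1/4$ and $r_{k+1}\le r_k/8$. The change of variables
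\[
(\rho,u,j)\longmapsto\big(r^n\rho,\ r^{n-1}u,\ r^nj\big)(rt,rx)
\]
takes solutions of $\partial_t\rho=\Delta u+\dive j$ in $B_1$ to solutions in $B_{1/r}$. It preserves the mass and the spatial $L^1$ norm of the flux, and it replaces $P$ by $s\mapsto r^{n-1}P(r^{-n}s)$. For $r=r_k$, the value of the new pressure at $L$ is at most $M:=\max(1,\Theta L^{1-1/n})$, which does not depend on $k$.

We apply Lemma \ref{trap} at each of these scales and return to $B_1$. This gives functions $\psi_k$, functionals $N_k$ and fluxes $J_k$ with $\|J_k[\rho]\|_1\le C_1M^2$. The function $\psi_k$ vanishes on $B_{r_k/4}$ and is at least $A_k$ outside $B_{2r_k}$. We choose inductively $A_1=1$ and $A_{k+1}=4\max_{\overline B_1}\psi_k$. Then $\psi_{k+1}\ge4\psi_k$ on $\overline B_1$. Hence $N_{k+1}\ge4N_k$, and $N_k(\rho)\to\infty$ for every density $\rho$.

Take a continuous $\theta:\R\to[0,1]$, supported in $(a,4a)$ and equal to $1$ on $[2a,3a]$. Define
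\[
J[\rho]=\sum_k\theta(N_k(\rho))\,J_k[\rho].
\]
At most one term is nonzero, so $J$ is bounded. If $N_k(\rho)>4a$, all terms of index at least $k$ vanish near $\rho$. So the sum is locally finite and $J$ is continuous. Since $J[\rho]$ vanishes where $\rho$ does, it is the flux of a drift.

Suppose that $\rho$ is a very weak solution on $[0,T]$ with $\rho_0=\delta_0$. At some time $t$ it is a density, so $N_k(\rho_t)>3a$ for some $k$. On the other hand $N_k(\rho_0)=0$. By continuity there is an interval $[t_1,t_2]$ on which $N_k$ stays in $[2a,3a]$ and goes from $2a$ to $3a$. On this interval $J=J_k$. Lemma \ref{trap}(ii) then gives $a\le2$, a contradiction.
\end{proof}

\section{On singular kernels, systems and uniqueness}\label{s7}

The term $\eps\I$ in (J1) allows singular interactions, with no symmetry, sign or differentiability assumption on the kernel.

\begin{cor}
Let $\Omega$ be a smooth domain with compact boundary, $P(s)=s^m$ with $m>1-1/n$, and $U[\rho](x)=\int_\Omega K(x,y)\rho(y)\,dy$. Assume that $K$ is Borel and that
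\[
|K(x,y)|\le k(x-y)+C(1+|x|),\qquad 0\le k\in L^r(\R^n),\qquad r=\max\Big(1,\frac n{n(m-1)+1}\Big).
\]
Then \eqref{pde} has a global very weak solution for every $\rho_0\in\Pa_1(\overline\Omega)$.
\end{cor}

\begin{proof}
Here $\I(\rho)=\|\rho\|_q^q$ with $q=m+1/n>1$. Define $p$ by $2/p+1/r=2$. If $q<2$, then $p=2/(3-q)\le q$, and interpolation gives $\|\rho\|_p^2\le\I(\rho)$. If $q\ge2$, then $p=2$ and $\|\rho\|_p^2\le1+\I(\rho)$.

For $A>0$ write $K=K_1+K_2$ with $|K_1|\le(k-A)_+(x-y)$ and $|K_2|\le A+C(1+|x|)$. By Young's convolution inequality, the flux of $K_1$ has $L^1$ norm at most $\|(k-A)_+\|_r(1+\I(\rho))$. The flux of $K_2$ has norm at most $(A+C)M_1(\rho)$, and it is continuous from $L^1$ to $L^1(\Omega_R)$. Since $\|(k-A)_+\|_r\to0$ as $A\to\infty$, (J1) and (J2) follow.
\end{proof}

For $n\ge2$, all kernels with $|K(x,y)|\le C|x-y|^{1-n}$ are covered when $m>2-2/n$. This is the whole diffusion-dominated range of the Keller--Segel model.

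In (J1), ``for every $\eps$'' cannot be replaced by ``for some $\eps$''. Take $\Omega=\R^2$, $P(s)=s$ and $K(x,y)=c(x-y)/|x-y|^2$. The Hardy--Littlewood--Sobolev inequality gives $\|J[\rho]\|_1\le Cc\|\rho\|_{4/3}^2\le Cc\,\I(\rho)$, and also (J2). But the classical virial identity $\frac d{dt}\int|x|^2\rho=4-c$ (see \cite{BDP}) excludes global solutions from data with finite second moment when $c>4$.

\medskip

Both existence theorems extend to systems
\[
\partial_t\rho_i=\Delta P_i(\rho_i)+\dive\big(\rho_iU_i[\rho_1,\dots,\rho_N]\big),\qquad i=1,\dots,N,
\]
if $M_1$, $M_2$ and $\I$ in the hypotheses are replaced by their sums over the species. One adds the energy inequalities of Proposition \ref{basic}, or the inequalities \eqref{apriori}, before applying Gronwall's lemma. The compactness arguments apply to each species separately.

As in Peano's theorem, uniqueness can fail. For $\Omega=\R$ and $P(s)=s$, the drift $U[\rho]=-\min(1,|\int y\rho(y)\,dy|^{1/2})$ satisfies (U1) and (U2). Translating the heat flow of a centred Gaussian by any solution of $\dot c=\min(1,|c|^{1/2})$, $c(0)=0$, gives a weak solution.

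\end{document}
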